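\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem,latexsym}
\usepackage[margin=1.1in]{geometry}
\theoremheaderfont{\bf}
\theorembodyfont{\sl}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
{\theorembodyfont{\rm} \newtheorem{defi}[theo]{Definition}}
{\theorembodyfont{\rm} \newtheorem{exa}[theo]{Example}}
{\theorembodyfont{\rm} \newtheorem{rem}[theo]{Remark}}
\newenvironment{proof}{\noindent{\sc Proof:}}{\mbox{}\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ve}[1]{\varepsilon^{(#1)}}
\newcommand{\eT}{\varepsilon_T}
\newcommand{\tT}{\tilde{T}}
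\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\title{On the Asymptotic Goodness of Cyclic Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that cyclic convolutional codes in the sense of Piret and Roos are asymptotically
good over every finite field, uniformly in the length~$n$ and the automorphism.
If the support is evenly spaced and omits a fixed proportion of each cycle of the
automorphism, then a random product of~$m$ simple units yields a code of memory~$m$ and
distance at least a constant times~$nm$, as soon as~$m$ exceeds a constant.
The distance comes arbitrarily close to the generalized Singleton bound over fields whose
size depends on neither~$n$ nor~$m$.
This answers a question of Gluesing-Luerssen and Schmale and addresses the distance problem
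of Gluesing-Luerssen and Langfeld.
We also show that memory one suffices for good codes of every rate at almost all lengths,
and we give good families that can be constructed and decoded in polynomial time.
\end{abstract}

\section{Introduction}

A basic question about any algebraic class of codes is how much distance is lost by imposing
the structure.
For cyclic block codes this is a long-standing open problem, and for lengths composed of a
fixed set of primes they are known to be asymptotically bad~\cite{Be67}.
The present paper deals with the same question for convolutional codes.

Cyclicity for convolutional codes goes back to Piret~\cite{Pi76} and Roos~\cite{Ro79}.
A cyclic code of length~$n$ over $\F=\F_q$ is a left ideal in a skew-polynomial ring
$A[z;\sigma]$, where $A=\F[x]/\langle x^n-1\rangle$ and~$\sigma$ is an automorphism of~$A$.
The algebraic theory was developed by Gluesing-Luerssen and Schmale~\cite{GS02}, who also
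found many small cyclic codes with optimal distance~\cite{GS03}.
In~\cite[Sec.~8]{GS02} they asked whether cyclic codes of fixed length and dimension over a
fixed field can have arbitrarily large distance.
Gluesing-Luerssen and Langfeld~\cite{GL03} constructed minimal cyclic codes of any memory
from products of elementary units.
They singled out the distance as the most important open issue, asked in particular about the
distance of their construction, and asked which automorphisms lead to good codes.

The distance results available so far tie the field size to the other parameters.
There are one-dimensional cyclic MDS codes of memory $m<n$ if $n\mid q-1$~\cite{GL04};
see also~\cite{Ju75} for related codes of rate $1/n$.
The doubly-cyclic Reed--Solomon codes of~\cite{GS06} have dimension~$k$ and distance
$(m+1)(n-k+1)$, and they can be decoded algebraically~\cite{GHI10}.
They require $n\mid q-1$ and a rate of at most $1/(m+1)$.
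The BCH bound of~\cite{GLN16}, for a related notion of cyclicity, concerns the Hamming
distance over $\F(z)$, which is at most~$n$.
We are not aware of an earlier result giving cyclic codes over a fixed field whose distance
grows linearly in the memory, or linearly in the length at positive rate and bounded memory.
For general time-varying codes, growth proportional to~$nm$ is classical~\cite{Co74}.

We will show that cyclic codes achieve this growth, too.
The automorphism permutes the irreducible factors of $x^n-1$, and the support of a cyclic code
is a set of such factors.
Fix $R<1$ and prescribe for each cycle of the permutation how many of its members are to lie in
the support, the proportion being at most~$R$.
For all $q,\,n,\,\sigma$ and all $m\geq m_0(R)$ we obtain a cyclic code~$\cC$ with these data,
with all Forney indices equal to~$m$, and with
\begin{equation}\label{e-main1}
   \dist(\cC)>\frac{nm}{44\log_q\big(256q/(1-R)\big)}.
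\end{equation}
Up to an absolute constant this matches an upper bound valid for all convolutional codes of
rate~$R$ with these Forney indices.
Moreover, for every $\xi>0$ we obtain
\begin{equation}\label{e-main2}
   \dist(\cC)\geq(1-\xi)\,n(m+1)
\end{equation}
once~$q$ and~$m$ exceed constants depending only on~$\xi$ and~$R$.
No code of memory~$m$ has distance above $n(m+1)$.
In this sense all automorphisms are equally good; their cycle structure only limits the rate.
The codes are random instances of the construction in~\cite[Cor.~3.7]{GL03}, extended to
arbitrary supports.
The constant in~\eqref{e-main1} is small, and we do not reach Costello's bound~\cite{Co74}.

The usual random coding argument does not apply here.
A word generating a left ideal of rank~$D$ may lie in a fraction of about $q^{-mD}$ of the codes,
whereas the number of words of the relevant weight is exponential in~$nm$.
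Hence the light words have to be counted rank by rank, with an exponent proportional to~$D$
and independent of~$n$.
We do this in two ways.
Gaussian elimination shows that each coefficient of a word of rank~$D$ is determined by the
earlier ones up to a cyclic block code of dimension at most~$2D$.
A geometric argument removes the factor~$2$ for short words.
Counting light words in a cyclic code by means of its information sets is an old idea,
see~\cite{Pi85}.
Bazzi and Mitter~\cite{BM06} used it for dihedral block codes, see also~\cite{BMS19,FL20},
and their setting is close to our case of memory one and cycles of length two.

Section~2 contains the construction.
In Section~3 we bound the probability that a given word begins a codeword, and Section~4 is
devoted to the two counts.
The main theorems follow in Section~5.
In Section~6 we specialize to memory one, where we also obtain efficient constructions and
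decoders.

It remains to fix the terminology.
A {\em convolutional code\/} of length~$n$ and dimension~$k$ is a direct summand~$\cC$ of
$\F[z]^n$ of rank~$k$.
A basis of~$\cC$ is {\em minimal\/} if its leading coefficient vectors are linearly independent
over~$\F$.
The degrees in a minimal basis are the {\em Forney indices\/}~\cite{Fo75}, their maximum is the
{\em memory}, and their sum~$\delta$ is the {\em complexity}.
We call $(n,k,\delta)$ the parameters of~$\cC$.
The weight of $v=\sum_t z^tv_t$ is the sum of the Hamming weights of the~$v_t$, and
$\dist(\cC)$ is the least weight of a nonzero codeword.
For parameters $(n,k,km)$ the generalized Singleton bound~\cite{RS99} reads
\begin{equation}\label{e-singleton}
   \dist(\cC)\leq n(m+1)-k+1.
\end{equation}
Euler's number is written as~$\ee$, and $\N=\{1,2,\ldots\}$.

\section{Cyclic Convolutional Codes}

In this section we define our codes and describe them by means of band matrices.
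Throughout,~$n$ and~$q$ are coprime.
Let $x^n-1=\pi_1\cdots\pi_r$ be the factorization into monic irreducible polynomials and put
$\kappa_l:=\deg\pi_l$.
The ring~$A$ has primitive idempotents $\ve{1},\ldots,\ve{r}$ and is the direct sum of the fields
$K^{(l)}:=\ve{l}A$, where $|K^{(l)}|=q^{\kappa_l}$.
We fix an $\F$-automorphism~$\sigma$ of~$A$ and define the permutation~$\Pi$ by
$\sigma(\ve{l})=\ve{\Pi(l)}$.
It preserves the degrees~$\kappa_l$, and every permutation with this property belongs to some
automorphism~\cite[Rem.~2.5]{GL03}.

Let $\cR\subseteq\cP\subseteq\cL$ be the rings of polynomials, power series and Laurent series
$v=\sum_t z^tv_t$ with $v_t\in A$, multiplied according to
\[
   cz=z\sigma(c)\quad\text{for }c\in A .
\]
We write $v_{\leq j}:=\sum_{t\leq j}z^tv_t$, and likewise $v_{\geq j}$.
The basis $1,x,\ldots,x^{n-1}$ identifies~$A$ with~$\F^n$ and the left $\F[z]$-module~$\cR$ with
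$\F[z]^n$.
A convolutional code is {\em $\sigma$-cyclic\/} if it is a left ideal of~$\cR$.
The constant terms of its codewords then form an ideal $\eT A$, where
$\eT:=\sum_{l\in T}\ve{l}$, and the set $T\subseteq\{1,\ldots,r\}$ is the {\em support\/} of the
code.
By~\cite[Thm.~2.8(2)]{GL03} this agrees with the definition given there.

\begin{defi}\label{D-sparse}
Let $m,J\in\N$.
A nonempty set~$T$ is {\em $(m,J)$-sparse\/} if for every $l\in\{1,\ldots,r\}$ at least~$m$ terms
of the sequence $\Pi(l),\Pi^2(l),\ldots,\Pi^J(l)$ lie outside~$T$.
\end{defi}

\begin{rem}\label{R-sparse}
A sparse set contains no cycle of~$\Pi$, fixed points being counted as cycles.
Conversely, a nonempty set containing no cycle is $(m,nm)$-sparse for all~$m$.
Suppose that $|T\cap Z|\leq R|Z|$ for all cycles~$Z$, where $R<1$.
Counting full periods shows that~$T$ is $(m,J)$-sparse for $J=\lceil m/(1-R)\rceil+n$.
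The summand~$n$ can be omitted if~$T$ is {\em evenly spaced}.
By this we mean that on each cycle~$Z$, with $\varrho=|T\cap Z|/|Z|$, the set~$T$ occupies the
positions~$b$ satisfying $\lfloor b\varrho\rfloor>\lfloor(b-1)\varrho\rfloor$.
Indeed, then at most $\lceil J\varrho\rceil$ out of~$J$ consecutive positions are occupied.
\end{rem}

Let $T\neq\emptyset$ contain no cycle.
For units $c_1,\ldots,c_m$ of~$A$ put
\begin{equation}\label{e-code}
   u_i:=1+zc_i\sigma^i(\eT),\qquad u:=u_1\cdots u_m,\qquad \cC:=\cR\,\eT u .
\end{equation}
For $|T|=1$ this is the construction of~\cite[Cor.~3.7]{GL03}.
The doubly-cyclic codes are of this form with all $c_i=1$, see~\cite[Sec.~3]{GS06}.

\begin{prop}\label{P-param}
$\cC$ is a $\sigma$-cyclic code with support~$T$ and parameters $(n,k,km)$, where
$k=\sum_{l\in T}\kappa_l$. All its Forney indices equal~$m$.
\end{prop}
\begin{proof}
The element $(u_i-1)^n$ is a multiple of $\prod_{s=0}^{n-1}\sigma^{i+s}(\eT)$, which is zero
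because~$T$ contains no cycle.
Hence~$u$ is a unit and $\cR=\cC\oplus\cR(1-\eT)u$.
The polynomial $\eT u$ has constant term~$\eT$ and leading term $z^mc\,\sigma^m(\eT)$, where
$c=\prod_i\sigma^{m-i}(c_i)$ is a unit.
Thus the words $x^j\eT u$, $0\leq j<k$, form a minimal basis of~$\cC$, and each has degree~$m$.
\end{proof}

By {\em the random code\/} $\cC(T,m)$ we mean~\eqref{e-code} with $c_1,\ldots,c_m$ chosen
independently and uniformly among the units of~$A$.

We will study it one cycle at a time, using an infinite version of the matrix description
in~\cite{GT07}.
Let~$Z$ be a cycle of length~$o$, fix $l_0\in Z$, and put $K:=K^{(l_0)}$, $Q:=|K|$ and
$k_Z:=|T\cap Z|$.
For $b\in\Z$ the homomorphism $\varphi_b:A\to K$, $c\mapsto\ve{l_0}\sigma^{-b}(c)$, maps
$K^{(\Pi^b(l_0))}$ isomorphically onto~$K$ and annihilates the other components.
For $v\in\cL$ put
\[
   M(v):=\big(\varphi_b(v_{b-a})\big)_{a,b\in\Z}.
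\]
Since $\varphi_b\circ\sigma=\varphi_{b-1}$, we have $M(vw)=M(v)M(w)$.
Moreover, $M(v)_{a+o,b+o}=\theta(M(v)_{a,b})$, where $\theta:=\sigma^{-o}|_K$.

Let $\tT:=\{b\in\Z\mid\Pi^b(l_0)\in T\}$.
The remaining integers $\ldots<b_0<b_1<\ldots$ will be called {\em holes}.
The matrix $M(u_i)$ has ones on the diagonal, and its other nonzero entries are
\[
   \gamma_{i,a}:=\varphi_{a+i}(c_i)\quad\text{at position }(a+i-1,\,a+i),\quad a\in\tT.
\]
Hence $M(u_i)$ and its inverse are upper triangular and block diagonal, the blocks being the
intervals
\begin{equation}\label{e-blocks}
   [\,b_{j-1}+i,\ b_j+i-1\,],\quad j\in\Z.
\end{equation}
If~$a$ runs through representatives of~$\tT$ modulo~$o$, the $k_Zm$ elements $\gamma_{i,a}$ are
independent and uniform in $K\setminus\{0\}$.
They are also independent for different cycles.

Let $g_a$ be row~$a$ of $M(u)$, and let~$V$ be the $K$-span of the $g_a$ with $a\in\tT$.
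All rows of $M(v)$ lie in~$V$ whenever~$v$ belongs to $\cC':=\F[z,z^{-1}]\,\cC$.

\begin{lemma}\label{L-band}
\begin{enumerate}
\item[(a)] For $a\in\tT$ the row $g_a$ is supported in $[a,a+m]$ and is nonzero at both ends.
      Furthermore, $g_{a+o}(b+o)=\theta(g_a(b))$.
\item[(b)] There are columns $h_j$, supported in $[b_{j-m}+m,\,b_j]$, such that~$V$ consists of
      all finitely supported rows~$w$ satisfying $wh_j=0$ for all $j\in\Z$.
\item[(c)] Each possible value of~$V$ has probability $(Q-1)^{-k_Zm}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\deg u\leq m$, $g_a(a)=1$ and $g_a(a+m)=\prod_i\gamma_{i,a}$.

(b) Let $h_j$ be column~$b_j$ of $M(u^{-1})=M(u_m)^{-1}\cdots M(u_1)^{-1}$.
A finitely supported row~$w$ lies in~$V$ if and only if $wM(u^{-1})$ vanishes at all holes.
By~\eqref{e-blocks} and induction on~$i$, column~$b_j$ of $M(u_i)^{-1}\cdots M(u_1)^{-1}$ is
supported in $[b_{j-i}+i,\,b_j]$.

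(c) We show that~$V$ determines all $\gamma_{i,a}$.
Let~$V'$ be the space belonging to $u_1\cdots u_{m-1}$, so that $V=V'M(u_m)$, and let~$B$ be a
block of $M(u_m)$.
The rows spanning~$V'$ end at the distinct positions $a+m-1$, $a\in\tT$.
These include all positions of~$B$ except the last one, which they do not include.
Take the vectors of~$V'$ that vanish to the right of~$B$ and restrict them to~$B$.
The result is the hyperplane of~$K^B$ on which the last coordinate is zero.
Therefore the same operation applied to~$V$ gives the hyperplane spanned by all rows of the
block except the last one.
A normal vector of this hyperplane has nonzero entries, and their consecutive ratios are the
elements $-\gamma_{m,a}$ of the block.
Thus~$V$ determines $M(u_m)$ and~$V'$, and induction on~$m$ completes the proof.
\end{proof}

\section{Pivots of Skew Laurent Series}

We now attach to each word a set of pivots and show that, for membership in the random code,
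each sufficiently early pivot imposes~$m$ conditions.

The {\em rank\/} of $v\in\cL$ is the dimension $\rk v$ of the left $\F(\!(z)\!)$-space $\cL v$.
Equivalently, it is the rank of the $n\times n$ matrix with rows $v,xv,\ldots,x^{n-1}v$.
The rank is subadditive, and $\rk(p\ve{l}w)\leq\kappa_l$ for all $p,w\in\cL$.

The following procedure is Gaussian elimination as used for the Bruhat decomposition.
Let $v\neq0$ have lowest term $z^tv_t$, and let~$l$ be the least index with
$\alpha:=\ve{l}v_t\neq0$.
Put $e:=\ve{l}$ and $e':=\sigma^{-t}(e)$, so that $e'z^t=z^te$.
Each of $ve$, $e'v$ and $e've$ has lowest term $z^t\alpha$.
Hence $z^{-t}e've$ is a unit of the ring $e\cP e$, and there is $y\in e\cL e'$ such that
\[
   y\,(e've)=e,\qquad (e've)\,y=e'.
\]
The series $yv$ and $vy$ lie in~$\cP$ and have constant terms~$e$ and~$e'$, respectively.
Put
\[
   v^\flat:=v-vyv=(1-vy)v.
\]
Then $v^\flat e=0$, and $vyv$ has lowest term $z^t\alpha$.
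We call $(t,l)$ the first {\em pivot\/} of~$v$ and continue with~$v^\flat$.
An idempotent annihilating~$v$ from the right also annihilates~$v^\flat$.
Thus the procedure reaches zero after producing pivots $(t_1,l_1),\ldots,(t_\rho,l_\rho)$ with
pairwise different~$l_i$.
They appear in lexicographic order.
We refer to $t_i$ as the {\em time\/} of the pivot.
Writing $vyv=(vy)z^t(z^{-t}e'v)$ at each step, we obtain
\begin{equation}\label{e-decomp}
   v=\sum_{i=1}^\rho p_i\,z^{t_i}w_i,\qquad p_i\in\cP,\quad w_i\in\ve{l_i}\cP,\quad
   z^{t_i}w_i\in\cP v,
\end{equation}
where the constant term of $w_i$ is a nonzero element of $K^{(l_i)}$.
Define
\[
   D_t(v):=\sum_{i:\ t_i\leq t}\kappa_{l_i}.
\]
By~\eqref{e-decomp} we have $\rk v\leq\sum_i\kappa_{l_i}$.
On the other hand, the elements $x^jw_i\in\cL v$, $0\leq j<\kappa_{l_i}$, have linearly
independent constant terms.
Hence $D_t(v)$ increases from~$0$ to $\rk v$ as~$t$ runs through~$\Z$.
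Replacing~$v$ by $z^sv$ merely adds~$s$ to all times.

\begin{lemma}\label{L-tree}
Suppose that $v,\bar v\in\cL$ satisfy $v_{\leq s-1}=\bar v_{\leq s-1}$ and have the same pivots
$(t_i,l_i)$ up to time~$s$.
Then $v_s-\bar v_s$ lies in the ideal of~$A$ generated by the elements $\ve{l_i}$ and
$\sigma^{s-t_i}(\ve{l_i})$ with $t_i\leq s$.
This ideal has dimension at most $2D_s(v)$.
\end{lemma}
\begin{proof}
We use induction on the number of these pivots.
If there are none, then $v_s=\bar v_s=0$.
Otherwise both series have the same first pivot $(t,l)$.
Let $e,e',y,\bar y$ be as above and put $\Delta:=v-\bar v$.
From $\bar yvy=\bar y$ and $\bar y\bar vy=y$ we get $y-\bar y=-\bar y\Delta y$, and therefore
\[
   v^\flat-\bar v^\flat=(1-\bar v\bar y)\,\Delta\,(1-yv).
\]
This series has no terms below~$z^s$, and its coefficient of~$z^s$ is
$(1-\sigma^{s-t}(e))(1-e)\Delta_s$.
Now apply the induction hypothesis to $v^\flat$ and~$\bar v^\flat$.
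\end{proof}

From now on let $\eta:=\min\{1/2,\ 1/\ln q\}$.

\begin{prop}\label{P-prob}
Let~$T$ be $(m,J)$-sparse and $\cC=\cC(T,m)$.
All pivots $(t,l)$ of words in~$\cC'$ satisfy $l\in T$.
For any fixed $v\in\cL$ and $j\in\Z$,
\[
   \Pr\big(v'_{\leq j}=v_{\leq j}\text{ for some }v'\in\cC'\big)\leq q^{-(1-\eta)\,m\,D_{j-J}(v)}.
\]
In particular, $\Pr(v\in\cC')\leq q^{-(1-\eta)m\rk v}$.
\end{prop}
\begin{proof}
Fix a cycle~$Z$ and use the notation of Section~2.
Let~$\hat V$ consist of the possibly infinite sums $\sum_{a\in\tT,\,a\geq a_0}\lambda_ag_a$, where
$a_0\in\Z$ and $\lambda_a\in K$.
It contains the rows of $M(fv')$ for all $f\in\cP$ and $v'\in\cC'$.
The first nonzero entry of a vector in~$\hat V$ has its position in~$\tT$.
Together with~\eqref{e-decomp} this proves the first assertion.

By triangularity there is for each $a\in\tT$ a unique $s_a\in\hat V$ that equals~$1$ at~$a$ and
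vanishes on the rest of~$\tT$.
It is supported in $[a,\infty)$, we have $s_{a+o}(b+o)=\theta(s_a(b))$, and
\begin{equation}\label{e-syst}
   w=\sum_{a\in\tT}w(a)s_a\quad\text{for all }w\in\hat V.
\end{equation}
Let us call the entries $s_a(b)$, where $a\in\tT$ and~$b$ is one of the first~$m$ holes after~$a$,
the {\em data\/} of~$V$.

The data determine~$V$.
Indeed, let~$V^\circ$ be another possible value with the same data, and with associated
vectors $s^\circ_a$ and~$h^\circ_i$.
Fix $a\in\tT$ and let~$b$ be the $m$-th hole after~$a$.
By~\eqref{e-syst}, the row~$g_a$ agrees with $\sum_{a'\in\tT}g_a(a')s^\circ_{a'}$ at all positions up
to~$b$.
Hence $g_ah^\circ_i=0$ if $b_i\leq b$.
If $b_i>b$, then $b_{i-m}>a$, and so $g_a$ and $h^\circ_i$ have disjoint supports.
Lemma~\ref{L-band}(b) yields $V\subseteq V^\circ$, and equality follows by symmetry.

Now suppose that $v'\in\cC'$ satisfies $v'_{\leq j}=v_{\leq j}$.
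Let $(t_i,l_i)$ be a pivot of~$v$ with $l_i\in Z$ and $t_i\leq j-J$.
Write $l_i=\Pi^\beta(l_0)$ and $z^{t_i}w_i=fv$ with $f\in\cP$.
Then $(fv')_{\leq j}=(fv)_{\leq j}$.
Thus row $\beta-t_i$ of $M(fv')$ is a vector $w\in\hat V$ whose entries up to position $\beta+J$
depend only on~$v$, and whose first nonzero entry is at~$\beta$.
In particular $\beta\in\tT$.
By sparseness the first~$m$ holes~$b$ after~$\beta$ satisfy $b\leq\beta+J$, and for each of
them~\eqref{e-syst} gives
\[
   w(\beta)s_\beta(b)=w(b)-\sum_{a\in\tT,\ \beta<a<b}w(a)s_a(b).
\]
This expresses $s_\beta(b)$ through data $s_a(b)$ with $b-a<b-\beta$.

Let~$\rho_Z$ be the number of such pivots.
They belong to different classes~$\beta$ modulo~$o$.
By periodicity and induction on $b-a$, all data are determined by those for which~$a$ lies in
one of the other $k_Z-\rho_Z$ classes of~$\tT$.
Hence~$V$ is confined to a set of at most $Q^{(k_Z-\rho_Z)m}$ values, which depends only on~$v$
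and~$j$.
By Lemma~\ref{L-band}(c) this set has probability at most
\[
   \Big(\frac{Q}{Q-1}\Big)^{k_Zm}Q^{-\rho_Zm}.
\]
The polynomials $\pi_l$, $l\in Z$, have distinct nonzero roots in~$\F_Q$.
Therefore $k_Z\leq o-1\leq Q-2$.
The number $(Q/(Q-1))^{Q-2}$ is less than $\ee\leq Q^{1/\ln q}$.
It is also at most $Q^{1/2}$: for $Q\geq8$ because $\ee<\sqrt8$, and for $Q\leq7$ by inspection.
So the probability is at most $Q^{-(1-\eta)\rho_Zm}$ if $\rho_Z\geq1$, and trivially also if
$\rho_Z=0$.
Multiplying over the cycles, which are independent, gives the result.
\end{proof}

\begin{rem}\label{R-reverse}
The proposition also holds with time reversed.
The map $v\mapsto v^*:=\sum_tz^{-t}v_t$ is an isomorphism from the ring of Laurent polynomials
for~$\sigma$ onto that for~$\sigma^{-1}$.
It preserves weight and rank, and $M(v^*)_{a,b}=M(v)_{-a,-b}$.
The set $\Pi^m(T)$ is $(m,J)$-sparse for~$\sigma^{-1}$.
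It corresponds to the set $-(\tT+m)$ of integers, with holes $b^*_i=-b_{-i}-m$.
Under the reflection $b\mapsto-b$ the interval $[a,a+m]$ becomes $[a^*,a^*+m]$ with $a^*=-a-m$,
and $[b_{j-m}+m,b_j]$ becomes $[b^*_{i-m}+m,b^*_i]$ with $i=m-j$.
Thus the reflection of~$V$ satisfies Lemma~\ref{L-band}.
Since the proof above uses only that lemma and the independence of the cycles,
Proposition~\ref{P-prob} holds for $\{v^*\mid v\in\cC'\}$, with $\Pi^m(T)$ in place of~$T$.
\end{rem}

\section{Words of Small Rank and Small Weight}

No randomness is involved in this section.
Recall that in a cyclic block code of dimension~$D$, over any field, any~$D$ cyclically
consecutive positions form an information set.
We will exploit this in the following way.

\begin{lemma}\label{L-average}
Let $X\subseteq A^L$, $D\in\{0,\ldots,n\}$ and $0<\lambda\leq1$.
Suppose that for each set~$I$ of~$D$ cyclically consecutive positions, the map restricting
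all~$L$ entries to~$I$ is at most $B$-to-one on~$X$. Then
\[
   \sum_{v\in X}\lambda^{D\wt(v)/n}\leq B\,\big(1+(q-1)\lambda\big)^{DL}.
\]
\end{lemma}
\begin{proof}
The average of $\wt(v|_I)$ over the~$n$ cyclic shifts of~$I$ is $D\wt(v)/n$.
By convexity, $\lambda^{D\wt(v)/n}$ is at most the average of $\lambda^{\wt(v|_I)}$.
For each~$I$ the sum of the latter over~$X$ is bounded by the right hand side.
\end{proof}

Our first count concerns initial segments.
Fix $\kappa_0\in\N$.
For real $E>0$ and $N\in\N$ let $\cS(E,N)$ be the set of all $v_{\leq0}$, where $v\in\cL$ has only
pivots $(t,l)$ with $\kappa_l\geq\kappa_0$ and satisfies
\[
   D_t(v)\leq E\,\ee^{t/N}\quad\text{for all }t\leq0.
\]
Put
\begin{equation}\label{e-omega}
   \omega(N):=\min\Big\{\log_q(11qN),\ \frac{\log_q(11nN)}{\kappa_0}\Big\}.
\end{equation}

\begin{prop}\label{P-segments}
For $0<\lambda\leq1$ the number of elements of $\cS(E,N)$ of weight at most~$d$ does not exceed
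\[
   \Big(q^{\omega(N)}\,\lambda^{-2d/n}\,\big(1+(q-1)\lambda\big)^{4N}\Big)^E.
\]
In particular, $|\cS(E,N)|\leq q^{9EN}$.
\end{prop}
\begin{proof}
We begin by counting the possible sets of pivots up to time~$0$. They satisfy
\begin{equation}\label{e-ages}
   \sum_i\kappa_{l_i}\leq E,\qquad
   \sum_i\kappa_{l_i}(1-t_i)=\sum_{t\leq0}D_t\leq\frac{E}{1-\ee^{-1/N}}\leq2EN.
\end{equation}
If $E<1$, only the empty set occurs. So let $E\geq1$ and put $E':=E/\kappa_0$.
There are $\rho\leq E'$ pivots.
The set of the~$l_i$ can be chosen in at most $(2n)^{E'}$ ways.
It can also be chosen in at most $2q^E$ ways, since it is determined by the monic polynomial
$\prod_i\pi_{l_i}$ of degree at most~$E$.
The numbers $1-t_i$ are positive integers with sum at most $2E'N$, which leaves at most
$\binom{\lfloor2E'N\rfloor}{\rho}\leq(2\ee N)^{E'}$ choices.
As $4\ee<11$, there are at most $q^{\omega(N)E}$ sets of pivots.

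Fix one of them and consider the segments $v_{\leq0}$ belonging to it.
By Lemma~\ref{L-tree} the coefficients before time $t\leq 0$ confine~$v_t$ to one coset of a cyclic
block code of dimension at most $2D_t\leq2E$.
Lemma~\ref{L-average} with $L=B=1$ shows that the sum of $\lambda^{2E\wt(v_t)/n}$ over this coset
is at most $(1+(q-1)\lambda)^{2D_t}$.
Summing successively over $v_0,v_{-1},\ldots$ and using~\eqref{e-ages}, we arrive at
\[
   \sum_{v_{\leq0}}\lambda^{2E\wt(v_{\leq0})/n}\leq\big(1+(q-1)\lambda\big)^{4EN}.
\]
This implies the first assertion.
For the second one take $\lambda=1$ and use $11qN\leq q^{5N}$.
\end{proof}

This already suffices for~\eqref{e-main1}.
For~\eqref{e-main2} we need to replace $2d/n$ by $d/n$, which is possible for complete words.
The observation that a word of small rank is detected by few positions of its lowest
coefficient is the one behind Roth's diagonal construction of rank-metric codes~\cite{Ro91}.
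We will also use B\'ezout's inequality in the following form, see~\cite[Prop.~2.3]{HS80}:
over an algebraically closed field, the zero set of any family of polynomials of degree at
most~$2$ in~$s$ variables has at most $2^s$ irreducible components.

\begin{prop}\label{P-words}
Let $L\in\N$, $D\geq0$ and $c\in\cR$ with $\deg c<L$.
The number of $v\in\cR$ with $\deg v<L$, $\rk v\leq D$ and $\wt(v-c)\leq d$ is at most
$2q^D\,8^{DL}\,q^{Dd/n}$.
\end{prop}
\begin{proof}
We may assume that $D\in\{0,\ldots,n\}$.
Let~$X$ be the set of all $v\in\cR$ with $\deg v<L$ and $\rk v\leq D$.

{\em Step 1.} Each $v\in X$ can be written as
\begin{equation}\label{e-param}
   v=\sum_l p_lw_l,\qquad p_l\in\cR e_l,\quad w_l\in e_l\cR,\quad \deg p_l,\ \deg w_l<L,
\end{equation}
where the $e_l$ are primitive idempotents, not necessarily distinct, with
$\sum_l\dim e_lA\leq D$.

To see this, consider the indices~$l$ for which $\cR v$ contains an element of degree less
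than~$L$ with leading coefficient~$\ve{l}$.
Choose such an element~$w_l$ of least degree~$d_l$.
We may assume $w_l=e_lw_l$, where $e_l:=\sigma^{-d_l}(\ve{l})$.
The words $x^jw_l$, $0\leq j<\kappa_l$, have linearly independent leading coefficients, so the
sum of these~$\kappa_l$ is at most~$D$.
Let $f\in\cR v$ have degree $s<L$.
If $\ve{l}f_s\neq0$, then a left $A$-multiple of~$f$ has leading term $z^s\ve{l}$, so~$l$ is one
of our indices and $d_l\leq s$.
Subtracting $z^{s-d_l}\sigma^{-d_l}(f_s)w_l$ for all these~$l$ lowers the degree of~$f$.
Starting with $f=v$ and repeating this gives~\eqref{e-param}.
As in the previous proof, there are at most $2q^D$ possibilities for the multiset of the~$e_l$.

{\em Step 2.} Extend scalars to the algebraic closure~$\bar\F$, extending~$\sigma$ linearly, and
let~$\bar X$ be the set of polynomials over~$\bar\F$ of degree less than~$L$ and rank at most~$D$.
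This is a closed cone, because it is defined by the vanishing of the $(D+1)$-minors of the
matrix with rows $x^jv$.
Fix a set~$I$ of~$D$ cyclically consecutive positions and let~$\psi$ restrict all~$L$
coefficients to~$I$.
We claim that the fibers of~$\psi$ on~$\bar X$ are finite.

Let $v\in\bar X\setminus\{0\}$ have lowest term $z^tv_t$.
The words $x^jv$ have lowest terms $z^t\sigma^t(x)^jv_t$, and these coefficients span the cyclic
code generated by~$v_t$.
That code therefore has dimension at most~$D$, and so~$v_t$ does not vanish on~$I$.
Thus $\bar X\cap\ker\psi=\{0\}$.
If a fiber were infinite, its projective closure would meet the hyperplane at infinity, and this
would give a nonzero element of $\bar X\cap\ker\psi$.

{\em Step 3.} Fix a multiset $(e_l)$ and a fiber.
Over~$\bar\F$ the tuples $(p_l,w_l)$ in~\eqref{e-param} form a vector space of dimension at most
$2DL$, and $\sum_lp_lw_l$ always has rank at most~$D$.
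Hence this sum lies in the fiber if and only if its coefficients of $z^L,z^{L+1},\ldots$ vanish
and the other coefficients have prescribed values on~$I$.
These are equations of degree at most~$2$, so their solution set has at most $4^{DL}$ irreducible
components.
The sum is constant on each component, because the fiber is finite.
By Step~1,~$\psi$ is therefore at most $2q^D4^{DL}$-to-one on~$X$.
Now apply Lemma~\ref{L-average} to $X-c$ with $\lambda=1/q$, noting that $1+(q-1)/q<2$.
\end{proof}

Truncation may increase the rank considerably.
The next lemma allows us to remove an initial segment without much effect on the rank.

\begin{lemma}\label{L-extend}
Every element of $\cS(E,N)$ equals $v'_{\leq0}$ for some Laurent polynomial~$v'$ with
$\deg v'<2N$ and $\rk v'\leq3E$.
\end{lemma}
\begin{proof}
Take~$v$ as in the definition of $\cS(E,N)$ and decompose it as in~\eqref{e-decomp}.
For $f\in\cP$ let $f^{[\mu]}$ be the sum of the terms of~$f$ with exponents in $[\mu N,(\mu+1)N)$.
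Let~$v'$ be the sum of the products $p_i^{[\mu]}z^{t_i}w_i^{[\nu]}$ over all~$i$ and $\mu,\nu\geq0$
with $t_i+(\mu+\nu)N\leq0$.
Then $v'_{\leq0}=v_{\leq0}$ and $\deg v'<2N$.
Each product has rank at most $\kappa_{l_i}$, whence
\[
   \rk v'\leq\sum_{s\geq0}(s+1)D_{-sN}(v)\leq E\sum_{s\geq0}(s+1)\ee^{-s}\leq3E.
\]
\end{proof}

\section{The Distance of Cyclic Codes}

We are ready to prove the main results.
Let~$T$ be $(m,J)$-sparse, let $\cC=\cC(T,m)$, and let $\kappa_0\in\N$ satisfy
$\kappa_l\geq\kappa_0$ for all $l\in T$. One may always take $\kappa_0=1$.

Proposition~\ref{P-prob} gains only from pivots that are at least~$J$ steps old, while
Proposition~\ref{P-segments} pays for all pivots.
We will therefore cut a codeword at a time when these two amounts are comparable.
Given $N\in\N$ and $v\neq0$, let $\tau(v)$ be the least integer~$t$ maximizing $D_t(v)\ee^{-t/N}$.
It exists because $D_t(v)$ is bounded and vanishes for small~$t$. We have
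\begin{equation}\label{e-tau}
   D_t(v)\leq D_{\tau(v)}(v)\,\ee^{(t-\tau(v))/N}\quad\text{for all }t\in\Z.
\end{equation}

\begin{lemma}\label{L-start}
Let $N\in\N$, $d\geq0$ and $0<\lambda\leq1$.
The probability that some nonzero $v\in\cC'$ satisfies $\wt(v_{\leq\tau(v)+J})\leq d$ is at most
$\sum_{D\geq\kappa_0}\Theta^D$, where
\[
   \Theta:=q^{-(1-\eta)m}
   \Big(q^{\omega(N)}\,\lambda^{-2d/n}\,\big(1+(q-1)\lambda\big)^{4N}\Big)^{\exp(J/N)}.
\]
\end{lemma}
\begin{proof}
After multiplying by a power of~$z$ we may assume $\tau(v)=-J$.
Put $D:=D_{-J}(v)$.
All pivots of~$v$ have their index in~$T$.
Hence $D\geq\kappa_0$, and~\eqref{e-tau} gives $v_{\leq0}\in\cS(\ee^{J/N}D,N)$.
For fixed~$D$, Proposition~\ref{P-segments} bounds the number of segments of weight at most~$d$
that can arise in this way.
By Proposition~\ref{P-prob} each of them begins a word of~$\cC'$ with probability at most
$q^{-(1-\eta)mD}$.
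\end{proof}

\begin{theo}\label{T-good}
Let $q,\,n$ and~$\sigma$ be arbitrary and let~$T$ be $(m,J)$-sparse.
Assume that
\[
   m\geq22\log_q(11qJ)\qquad\text{or}\qquad m\kappa_0\geq22\log_q(11nJ).
\]
Then
\[
   \dist\big(\cC(T,m)\big)>\frac{nm}{44\log_q(128\,qJ/m)}
\]
except with probability at most $13q^{-m\kappa_0/8}<1/100$.
\end{theo}
\begin{proof}
Apply Lemma~\ref{L-start} with $N=J$, $\lambda=m/(128qJ)$ and~$d$ equal to the asserted bound.
Then $\lambda^{-2d/n}=q^{m/22}$, the hypothesis gives $q^{\omega(J)}\leq q^{m/22}$, and
$(1+(q-1)\lambda)^{4J}\leq\exp(m/32)$.
Since $\ee/22<1/8$ and $\ee/32<(\ln2)/8$, the $\ee$-th power of each of these three numbers is at
most $q^{m/8}$.
With $\eta\leq1/2$ we get $\Theta\leq q^{-m/8}$.
The exceptional probability is thus at most $q^{-m\kappa_0/8}/(1-2^{-1/8})\leq13q^{-m\kappa_0/8}$.
Finally, $n\geq2$, and so either hypothesis implies $q^{m\kappa_0}\geq22^{22}$.
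\end{proof}

Over large fields the beginning of a codeword accounts for almost half of the Singleton bound,
and so does its end.
If these two parts overlap, the word turns out to be short up to a correction of small rank, and
Proposition~\ref{P-words} takes over.

\begin{theo}\label{T-singleton}
For all $0<\xi<1/4$ and $\Lambda\geq1$ there exist $q_0$ and $m_0$ with the following property.
Let $q\geq q_0$ and $m\geq m_0$, let~$n$ and~$\sigma$ be arbitrary, and let~$T$ be $(m,J)$-sparse
with $J\leq\Lambda m$. Then
\[
   \dist\big(\cC(T,m)\big)\geq(1-4\xi)\,n(m+1)
\]
except with probability at most $6q^{-\xi m}<1/100$.
\end{theo}
\begin{proof}
Take $\kappa_0=1$ and put
\[
   d:=(1-3\xi)nm,\qquad N:=\lceil J/\xi\rceil,\qquad B:=\lceil\ln(48\Lambda/\xi^2)\rceil.
\]
Then $m\leq J\leq N\leq2\Lambda m/\xi$ and $B\geq2$.
For $m\geq1/\xi$ we have $d\geq(1-4\xi)n(m+1)$, so it suffices to exclude nonzero words of weight at
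most~$d$ in~$\cC'$.
Below, $o(m)$ denotes a quantity whose ratio to~$m$ tends to zero as $\min\{q,m\}\to\infty$,
uniformly in $n,\sigma,T$ and~$J$.
Notice that $\eta m$, $\omega(N)$ and $N\log_q2$ are of this kind.

{\em Step 1: the two ends.}
Apply Lemma~\ref{L-start} with $\lambda=1/q$ and $d/2$ in place of~$d$.
Since $\ee^{J/N}\leq\ee^\xi$ and $\ee^\xi(1-3\xi)\leq1-2\xi$, we have
$\log_q\Theta\leq-2\xi m+o(m)\leq-\xi m$ for large~$q$ and~$m$.
By Remark~\ref{R-reverse} the same estimate holds with time reversed.
Put $\tau^*(v):=-\tau(v^*)$.
Outside an event of probability at most $4q^{-\xi m}$, every nonzero $v\in\cC'$ satisfies
\[
   \wt(v_{\leq\tau(v)+J})>d/2\qquad\text{and}\qquad\wt(v_{\geq\tau^*(v)-J})>d/2.
\]
If such a word has weight at most~$d$, the two parts overlap, and so $\tau^*(v)\leq\tau(v)+2J$.
After a shift we have $\tau(v)=0$.
With $D:=\rk v\geq1$, inequality~\eqref{e-tau} for~$v$ and~$v^*$ yields
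\begin{equation}\label{e-short}
   D_t(v)\leq D\,\ee^{t/N},\qquad D_{-t}(v^*)\leq D\,\ee^{(2J-t)/N}\qquad\text{for all }t\in\Z.
\end{equation}
Let $X_D$ be the set of all Laurent polynomials of rank~$D$ and weight at most~$d$ that
satisfy~\eqref{e-short}.
It remains to show that~$\cC'$ is unlikely to meet any~$X_D$.

{\em Step 2: the size of $X_D$.}
Put $E:=D\ee^{-B}$, so that $6E\leq D$ and $24EN\leq\xi mD$.
For $v\in X_D$ consider the tails $v_{\leq-BN}$ and $v_{\geq2J+BN}$.
By~\eqref{e-short} the first one, multiplied by $z^{BN}$, lies in $\cS(E,N)$.
The second one, reversed and multiplied by $z^{2J+BN}$, lies in the corresponding set
for~$\sigma^{-1}$.
Proposition~\ref{P-segments} shows that at most $q^{18EN}$ pairs of tails occur.

Fix such a pair.
Lemma~\ref{L-extend} provides Laurent polynomials $v'$ and~$v''$ of rank at most~$3E$, depending
only on the pair, such that~$v'$ has the given left tail and vanishes at all times $t\geq0$,
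while~$v''$ has the given right tail and vanishes at all times $t\leq2J$.
Let $v\in X_D$ have these tails.
Then $v-v'-v''$ has rank at most $D+6E\leq2D$ and vanishes outside the interval
$(-BN,\,2J+BN)$, which contains fewer than $L:=(2B+2)N$ integers.
On this interval it is within distance~$d$ of the fixed word $-v'-v''$.
Proposition~\ref{P-words} and $d/n\leq N$ now give
\begin{align*}
   \log_q|X_D|&\leq18EN+1+2D+2DL\log_q8+(D+6E)\,d/n\\
              &\leq\big((1-3\xi)m+o(m)\big)D+24EN\ \leq\ \big((1-2\xi)m+o(m)\big)D.
\end{align*}

{\em Step 3.}
By Proposition~\ref{P-prob} each element of~$X_D$ lies in~$\cC'$ with probability at most
$q^{-(1-\eta)mD}$.
For large~$q$ and~$m$, the probability that~$\cC'$ meets some~$X_D$ is therefore at most
$\sum_{D\geq1}q^{-\xi mD}\leq2q^{-\xi m}$.
\end{proof}

The statements~\eqref{e-main1} and~\eqref{e-main2} follow by choosing~$T$ evenly spaced and
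$J=\lceil m/(1-R)\rceil\leq2m/(1-R)$, see Remark~\ref{R-sparse}.
By the same remark they hold for every support with proportion at most~$R$ on each cycle if in
addition $m>n$.

\begin{rem}\label{R-upper}
The dependence of~\eqref{e-main1} on $n,m,q$ and~$R$ is the right one.
Consider any convolutional code of rate $R=k/n\in(0,1)$ with all Forney indices equal to
$m\geq1$, and put $J=\lceil m/(1-R)\rceil$.
Its words of degree less than~$J$ form a block code of length $nJ$ and redundancy
$(n-k)J+km\leq3nm$.
This block code corrects $s=\lfloor(\dist(\cC)-1)/2\rfloor$ errors, and $s<nm$
by~\eqref{e-singleton}.
The Hamming bound gives $(J/m)^s\leq\binom{nJ}{s}\leq q^{3nm}$, whence $s\log_q(qJ/m)\leq4nm$.
Since $\log_q(qJ/m)\leq2n$, we conclude that
\[
   \dist(\cC)\leq2s+2\leq\frac{12\,nm}{\log_q\big(q/(1-R)\big)}.
\]
\end{rem}

The question of~\cite[Sec.~8]{GS02} can now be answered for each field, length, automorphism
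and support separately.

\begin{cor}\label{C-dichotomy}
Fix $q,\,n,\,\sigma$ and $T\neq\emptyset$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ contains no cycle of~$\Pi$.
\item[(ii)] There is $c>0$ such that for all large~$m$ some $\sigma$-cyclic code with support~$T$
      has all Forney indices equal to~$m$ and distance at least $cm$.
\item[(iii)] Some $\sigma$-cyclic code with support~$T$ has distance greater than~$n$.
\end{enumerate}
\end{cor}
\begin{proof}
(i)~$\Rightarrow$~(ii) is Theorem~\ref{T-good} with $J=nm$, and (ii)~$\Rightarrow$~(iii) is clear.
For (iii)~$\Rightarrow$~(i) suppose that the support of~$\cC$ contains a cycle~$Z$.
The idempotent $\varepsilon_Z$ is central, so $\varepsilon_Z\cC\subseteq\cC\cap\cR\varepsilon_Z$.
The constant terms of $\varepsilon_Z\cC$ fill $\varepsilon_ZA$, and thus this module has the same
rank as $\cR\varepsilon_Z$.
Hence $f\varepsilon_Z\in\cC$ for some nonzero $f\in\F[z]$.
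As~$\cC$ is a direct summand, it contains~$\varepsilon_Z$, a word of weight at most~$n$.
\end{proof}

\begin{exa}
If $\Pi(l)\neq l$, then $T=\{l\}$ is $(m,2m)$-sparse.
Hence all but an exponentially small fraction of the minimal codes in~\cite[Cor.~3.7]{GL03} have
distance greater than $nm/396$ as $m\to\infty$, whatever the field, the length and the
automorphism.
\end{exa}

For fixed $q,\,n$ and~$k$, averaging the weight over the codewords of degree less than
$m+\sqrt m$ gives the Heller bound $\dist(\cC)\leq(1-1/q+o(1))nm$ as $m\to\infty$,
cf.~\cite{GS03}.
At small positive rates, cyclic codes approach this bound over every field.

\begin{cor}\label{C-heller}
For every~$q$ and $\xi>0$ there exist $n,\,\sigma$ and $k\geq1$ such that for all large~$m$ some
$\sigma$-cyclic code over~$\F_q$ with parameters $(n,k,km)$ and memory~$m$ has distance at least
$(1-\xi)(1-1/q)\,n(m+1)$.
\end{cor}
\begin{proof}
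Let~$Q$ be a large power of~$q$ and put $n_2:=Q-1$.
Let~$n_1$ be a product of two different odd primes not dividing $qn_2$, and put $n:=n_1n_2$.
The substitution $x\mapsto x_1x_2$ permutes the coordinates and identifies
\begin{equation}\label{e-tensor}
   A=A_1\otimes_{\F}A_2,\qquad A_i:=\F[x_i]/\langle x_i^{n_i}-1\rangle.
\end{equation}
Let $K=eA_2\cong\F_Q$ be the component belonging to a primitive polynomial.
All its nonzero words have weight $(1-1/q)Q$.
We have $eA=K[x_1]/\langle x_1^{n_1}-1\rangle$.
The group $(\Z/n_1\Z)^\times$ is not cyclic, so $x_1^{n_1}-1$ has two irreducible factors of equal
degree over~$K$.
Choose a $K$-automorphism of $eA$ interchanging the corresponding idempotents.
Theorem~\ref{T-singleton}, applied over~$K$ with $\Lambda=2$, gives cyclic codes of length~$n_1$
with all Forney indices equal to~$m$ and distance at least $(1-\xi)n_1(m+1)$.
Extend the automorphism by the identity on $(1-e)A$.
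Then these codes are $\sigma$-cyclic codes of length~$n$ over~$\F$ whose Forney indices still
equal~$m$, and all weights are multiplied by $(1-1/q)Q$.
\end{proof}

\section{Cyclic Codes with Unit Memory}

We finally let the length grow and take $m=1$, the case closest to cyclic block codes.
Fix $s\geq2$ and choose disjoint $s$-tuples of irreducible factors of $x^n-1$, the members of
each tuple having the same degree.
Let~$\sigma$ permute each tuple cyclically, and let~$T$ consist of $s-1$ members of each tuple.
Then~$T$ is $(1,s)$-sparse.
If all chosen factors have degree at least $22\log_q(11ns)$, Theorem~\ref{T-good} gives a code with
\begin{equation}\label{e-unit}
   \dist(\cC)>c_sn,\qquad c_s:=\frac{1}{44\log_q(128qs)}.
\end{equation}
Its rate is $1-1/s$ times the fraction of the roots of $x^n-1$ covered by the tuples.

\begin{exa}
Let $q=2$ and $n=7^j$. Cyclic block codes of these lengths are asymptotically bad~\cite{Be67}.
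The cyclotomic polynomial $\Phi_{7^i}$ has two irreducible factors, both of degree
$3\cdot7^{i-1}$.
Using these pairs for $j/2\leq i\leq j$ we obtain, for large~$j$, binary cyclic codes of memory
one with rate tending to~$1/2$ and distance greater than $n/396$.
\end{exa}

In general the irreducible factors of $\Phi_h$ all have degree $\ord_h(q)$.
If~$h$ has~$\nu$ different odd prime divisors, there are at least $2^{\nu-1}$ of them, since every
cyclic subgroup of $(\Z/h\Z)^\times$ has at least this index.
Hence $s$-tuples can cover all but a fraction $s2^{1-\nu}$ of the roots of~$\Phi_h$.

\begin{theo}\label{T-almostall}
For every~$q$ and $R<1$ there is $c>0$ such that, for all~$n$ coprime to~$q$ outside a set of
density zero, some cyclic convolutional code of length~$n$ over~$\F_q$ has memory one, rate at
least~$R$ and distance at least~$cn$.
\end{theo}
\begin{proof}
Choose~$s$ with $1-1/s>R$.
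Form as many $s$-tuples as possible within each $\Phi_h$ such that $h\mid n$ and
$\ord_h(q)\geq22\log_q(11ns)$.
By~\eqref{e-unit} it suffices to show that, as $X\to\infty$, these tuples cover a fraction $1-o(1)$
of the roots for all but $o(X)$ of the lengths $n\leq X$.

Let~$h$ be the order of a uniformly random root.
For the primes $p\mid n$ the events $p\mid h$ are independent and have probability at least
$1-1/p$.
It is standard that all but $o(X)$ integers $n\leq X$ have at least $\frac12\ln\ln X$ different
prime divisors, one of which exceeds $(\ln X)^5$.
By the first property, with probability $1-o(1)$ the order~$h$ has at least $\frac18\ln\ln X$
different prime divisors.
So the factors left over when forming tuples account for a fraction $o(1)$ of the roots.
Next, only $O((\ln X)^4)$ primes~$p$ satisfy $\ord_p(q)\leq(\ln X)^2$, because they all divide
$\prod_{i\leq(\ln X)^2}(q^i-1)$.
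Those exceeding $(\ln X)^5$ divide only $o(X)$ integers up to~$X$.
Each remaining~$n$ has a prime divisor $p>(\ln X)^5$ with $\ord_p(q)>(\ln X)^2$.
With probability $1-o(1)$ it divides~$h$, and then $\ord_h(q)>(\ln X)^2\geq22\log_q(11ns)$.
\end{proof}

Randomness can be removed by Forney's concatenation~\cite{Fo66}.
As in the block case~\cite{BJ74}, coprime inner and outer lengths preserve the cyclic structure.

\begin{theo}\label{T-explicit}
For every~$q$ and $0<R<1$ there are $c>0$ and cyclic convolutional codes over~$\F_q$ of infinitely
many lengths~$n$ with memory one, rate at least~$R$ and distance at least~$cn$ that can be
constructed deterministically in time polynomial in~$n$.
In a codeword of degree at most~$L$, any pattern of fewer than $cn/2$ errors can be corrected in
time polynomial in~$n$ and~$L$.
\end{theo}
\begin{proof}
Fix $R'\in(R,1)$.
Choose~$s$, then~$\nu$, and then a product~$P$ of~$\nu$ different odd primes not dividing~$q$ such
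that $(1-1/s)(1-s2^{1-\nu})\prod_{p\mid P}(1-1/p)\geq R'$.
For large~$j$ put $n_2:=P^j$ and $\kappa:=\ord_{n_2}(q)$.
For $p\mid P$ the $p$-adic valuation of $q^\kappa-1$ is the sum of those of $q^{\ord_p(q)}-1$
and~$\kappa$.
Hence the largest divisor of $q^\kappa-1$ composed of primes dividing~$P$ is at most $C\kappa$,
where~$C$ does not depend on~$j$.
Let~$n_1$ be the complementary divisor.
Then $n_1$ and~$n_2$ are coprime, $n_2\leq C\kappa$ and $n_1\geq(q^\kappa-1)/(C\kappa)$.
In particular $n_2=O(\log n)$ for $n:=n_1n_2$.

We use~\eqref{e-tensor}.
Forming tuples within $\Phi_{n_2}$, we obtain from~\eqref{e-unit} an inner code
$\cC_2=A_2[z;\sigma_2]\,\eT u_1$ of length~$n_2$, rate at least~$R'$ and distance greater than
$c_sn_2$.
It can be found by trying all units $c_1\in A_2$ and computing each distance as a shortest path
in the state diagram.
This takes time $q^{O(n_2)}$, which is polynomial in~$n$.

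Put $\sigma:={\rm id}\otimes\sigma_2$.
For $l\in T$ the field $K^{(l)}\subseteq A_2$ has $q^\kappa$ elements, and $n_1\mid q^\kappa-1$.
Thus $A_1\otimes K^{(l)}$ contains a cyclic Reed--Solomon code over $K^{(l)}$ of dimension
$\lceil n_1R/R'\rceil$.
Let $e\in A$ be the sum of the idempotent generators of these codes and put $\cC:=\cR\,eu_1$.
Since~$u_1$ is a unit and $eu_1=e+zc_1\sigma(e)$, this is a $\sigma$-cyclic code of memory one and
rate at least~$R$.

The element~$x_1$ is central.
So each codeword is of the form $\sum_{i=0}^{n_1-1}x_1^if_iu_1$ with $f_iu_1\in\cC_2$, where for
every~$t$ and $l\in T$ the $K^{(l)}$-components of the coefficients of~$z^t$ in
$f_0,\ldots,f_{n_1-1}$ form a Reed--Solomon codeword.
In a nonzero codeword at least $(1-R/R')n_1$ of the~$f_i$ are therefore nonzero, and
$\dist(\cC)\geq cn$ with $c:=(1-R/R')c_s$.

The codewords of degree at most~$L$ form a concatenated block code.
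Its inner code is decoded by the Viterbi algorithm with $q^{O(n_2)}$ states.
Its outer code is decoded for errors and erasures by treating each Reed--Solomon component
separately.
Generalized minimum distance decoding~\cite{Fo66} combines these two algorithms in polynomial
time and corrects any number of errors below half the product of the two distances.
\end{proof}

\section{Open Problems}

Over a fixed small field and at a given rate we have determined the best distance of cyclic
codes only up to a constant factor.
It is open whether they attain Costello's bound.
A proof along the lines above would need the precise exponential growth rate of the number of
words of given rank and weight.
It would also be desirable to have Theorem~\ref{T-singleton} with a field size polynomial in
$1/\xi$; the value of~$q_0$ resulting from our proof is exponential in a power of $1/\xi$.
Finally, the efficient codes of Theorem~\ref{T-explicit} use special lengths and automorphisms.
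For prescribed~$n$ and~$\sigma$ and growing~$m$ we do not know how to select good units
$c_1,\ldots,c_m$ deterministically, or how to decode the resulting codes, in time polynomial
in~$m$.

\end{document}
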